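# Absence of Competing Order in a Bilayer Band Insulator with On-Site Attraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** A band insulator in an optical bilayer has been proposed as a low-entropy starting point for a fermionic superfluid. The proposal requires that no other order intervene as the attraction is raised, and the evidence for this has been numerical. We prove that, when the nearest and next-nearest neighbour hoppings are both nonzero, the attractive Hubbard bilayer has no charge, spin, bond or current order at any wave vector. This holds for every attraction, filling and temperature, including zero. The model also has no first-order quantum phase transition. The same results hold on the $t$–$t'$ square and cubic lattices and on the triangular lattice. The proof combines a Lee–Yang inequality with an exact identity for moments of the one-particle Green function.

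---

The removal of entropy has long limited the emulation of Hubbard models with cold fermions [1]. One remedy is to prepare a band insulator, which holds very little entropy, and deform it slowly into the state of interest. This strategy has recently produced very cold repulsive Hubbard gases [2]. Evidence for superfluidity in a three-dimensional attractive lattice gas has also been reported, with doping used to disfavour charge order [3].

Prasad, Medhi and Shenoy [4] proposed to reach a superfluid from a bilayer band insulator by increasing an on-site attraction $U$. The scheme fails if the system orders in another channel on the way. They tested one competitor, the $(\pi,\pi)$ charge density wave (CDW), by variational Monte Carlo and did not find it. Determinant Monte Carlo later found no leading CDW up to $U=10t$ [5,6], although the schematic phase diagram of Ref. [6] places a bosonic CDW at strong coupling. Simulations of other attractive models also indicate that non-bipartite hopping favours pairing over charge order [7–9]. Such calculations cover finite lattices and selected couplings.

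Exact results have not settled the question. The finite-volume ground state is a singlet [10], and the spin susceptibility is bounded [11]. On half-filled bipartite lattices a pseudospin symmetry makes charge and pair order degenerate [12]. The closest result is the Lee–Yang theorem of Rayudu, Misawa, Zhao and Takahashi [13], by which the partition function has no zeros in a nonzero pairing field. It applies equally to the degenerate bipartite case, so it cannot by itself exclude a CDW in zero field.

Here we prove that the bilayer has no competing one-body order, at any coupling and at any wave vector, commensurate or not. To our knowledge this is the first proof that non-bipartite hopping removes the CDW from the ground states of an attractive Hubbard model.

We consider sites $x=(\mathbf r,\alpha)$, with $\mathbf r\in\mathbb Z^d$ and layers $\alpha=1,\dots,N_l$, and the Hamiltonian

$$
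H=\sum_{x,y,\sigma}\mathsf t_{xy}\,c^\dagger_{x\sigma}c_{y\sigma}-U\sum_x\big(\hat n_{x\uparrow}-\tfrac12\big)\big(\hat n_{x\downarrow}-\tfrac12\big). \tag{1}
$$

The matrix $\mathsf t$ is real, symmetric, translation invariant and of finite range. It includes the chemical potential $\mu$. The bilayer of Ref. [4] has interlayer hopping $t_h$ and in-plane dispersions $\pm\varepsilon(\mathbf k)$, with

$$
\varepsilon(\mathbf k)=-2t(\cos k_x+\cos k_y)-4t'\cos k_x\cos k_y .
$$

Only one geometric property of the hopping matters. Let $n$ be the least number of hops between two sites $x,y$ of the same layer. We call $\mathbf Q\in\{0,\pi\}^d$ a *parity vector* if there is a nonempty open cone such that, whenever the separation $\mathbf r\ne0$ of $x$ and $y$ lies in it,

$$
(-1)^n=e^{i\mathbf Q\cdot\mathbf r}\qquad\text{and}\qquad(\mathsf t^n)_{xy}\neq0 . \tag{2}
$$

For the bilayer with $tt'\neq0$, take the cone $|r_y|<r_x$. Every hop of a shortest path advances along $x$, so $n=r_x$ and the path stays in one layer. Up to a sign, $(\mathsf t^n)_{xy}$ is the coefficient of $z^{r_y}$ in $(t+t'z+t'/z)^n$. Its terms $t^{n-j}t'^j$ all have $j\equiv r_y \pmod 2$, so they cannot cancel. Hence $(\pi,0)$ is a parity vector, and by symmetry so is $(0,\pi)$.

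The same count applies to a single layer, and to the cubic lattice with face-diagonal hopping in the cone $|r_y|+|r_z|<r_x$. On the triangular lattice, adjacent $60^\circ$ sectors give different nonzero parity vectors.

Let $O$ be a finite linear combination of the operators $c^\dagger_{x\sigma}c_{y\sigma'}$, with translates $O_{\mathbf r}$, and put $O_{\mathbf q}=\sum_{\mathbf r}(e^{i\mathbf q\cdot\mathbf r}O_{\mathbf r}+\text{h.c.})$. We say that there is *no one-body order at $\mathbf q$* if the free energy density of $H-\lambda O_{\mathbf q}$ is differentiable at $\lambda=0$ for every such $O$. At $T=0$ the free energy is the ground-state energy. For $\mathbf q\neq0$ the derivative is then zero, so an infinitesimal field induces no modulation.

**Theorem.** *Let $U>0$ and $T\ge0$. If some parity vector is not an integer multiple of $\mathbf q$ modulo $2\pi$, there is no one-body order at $\mathbf q$. In particular, if there are two different nonzero parity vectors, there is no one-body order at any $\mathbf q$.*

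The second statement follows from the first because a cyclic group has at most one element of order two.

**Corollary.** *Consider the bilayer with $tt'\neq0$, $U>0$ and any $t_h$ and $\mu$.*

*(i) At every $T\ge0$, all periodic equilibrium states have the same one-body density matrix $\langle c^\dagger_{x\sigma}c_{y\sigma'}\rangle$. It has all the lattice, spin and time-reversal symmetries of $H$ and depends continuously on the couplings.*

*(ii) The ground-state energy density is continuously differentiable in $(t,t',t_h,\mu,U)$.*

Part (i) includes states with a pair condensate. It therefore excludes supersolids as well as CDWs, bond order, nematic hopping patterns and loop currents. In particular, there is no CDW phase at strong coupling. By part (ii), the double occupancy cannot jump where the band insulator gives way.

The hypothesis on $\mathbf q$ matters. For $t'=\mu=0$ the bilayer is bipartite, with parity vector $(\pi,\pi)$. A pseudospin rotation [12] then maps a uniform pairing field to a staggered potential. The ground state thus has CDW order exactly when it has pair order. The theorem shows that any $t'\neq0$, however small, removes this CDW.

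We outline the argument here and give the proof in the Supplemental Material. Write $P_x=c_{x\downarrow}c_{x\uparrow}$ and $\rho_x=(\hat n_x-1)/2$, and let $\mathbf S_x$ be the spin.

The first ingredient is an inequality for the partition function in an ordering field $\pm\eta$ and pairing fields $h_\pm$:

$$
Z(+\eta,h_+)\,Z(-\eta,h_-)\le Z(0,h_0)^2,\qquad h_0^2=\tfrac12(h_+^2+h_-^2)+O(\eta^2). \tag{3}
$$

It follows from the Lee–Yang property, and it remains true for non-Hermitian hopping.

The second ingredient is that, for sites $n$ hops apart, the operator

$$
J_{xy}=\rho_x\rho_y+\mathbf S_x\cdot\mathbf S_y+\tfrac12(-1)^n\big(P^\dagger_xP_y+P^\dagger_yP_x\big) \tag{4}
$$

is a combination of moments of the one-particle Green function. For $n=1$ this is the familiar band-shift term [14]. Such moments can be added to $H$ with either sign, without losing (3), by non-Hermitian hopping to auxiliary levels.

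Averaging $(-1)^nJ_{xy}$ over a cone gives the squared pair amplitude $|\psi|^2$, plus the squared charge and spin order at $\mathbf Q$. The latter two can be made to vanish when $\mathbf Q$ is not a harmonic of $\mathbf q$. We may thus add a weak energy cost $|\psi|^2$. A pairing field $h$ then gains at most $h^2$, and it gains this much in a phase with $\psi=h$. If two phases had different one-body order, the left side of (3) would gain a further term linear in $\eta$. The right side gains only at higher order, which is a contradiction.

For the cooling proposal, the result means that the equilibrium path out of the band insulator meets neither a competing one-body order nor a first-order quantum transition, provided the lattice has some diagonal hopping. A shaken bilayer with nearest-neighbour hopping alone lies at the degenerate point $t'=0$.

We have not proved that pair order appears at large $U$, or that its order parameter vanishes continuously at the transition. For the existence of the superfluid and the value of $T_{BKT}$, the evidence remains that of Refs. [4–6].

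---

## Supplemental Material

Fix $\beta=1/T\in(0,\infty]$, a wave vector $\mathbf q$, and a parity vector $\mathbf Q$ that is not a multiple of $\mathbf q$. We use boxes of $N$ cells with free boundaries. We write $\operatorname{Re}M=(M+M^\dagger)/2$ and $LA=[H,A]$.

### Equilibrium states

To treat all $\mathbf q$ together, we carry the phase of the modulation as a classical variable. Let $\mathcal G$ be the closure of the points $g_{\mathbf r}=(e^{i\mathbf q\cdot\mathbf r},e^{i\mathbf Q\cdot\mathbf r})$ in $U(1)\times\{\pm1\}$, and let $\chi(g)$ be the second component. The group $\mathcal G$ contains $(1,-1)$. Otherwise $\chi$ would be a character of the first component, and $\mathbf Q$ would be a multiple of $\mathbf q$.

A *density* is a continuous function $Y$ on $\mathcal G$ whose values are even operators on a fixed finite set of sites. Its translate $Y_{\mathbf r}(g)$ is $Y(gg_{\mathbf r})$ moved by $\mathbf r$. We put $\hat Y=\sum_{\mathbf r}Y_{\mathbf r}(1)$, keeping the terms inside the box. The operators $P_\alpha$, $\rho_\alpha$, $\mathbf S_\alpha$ and $X_\alpha=P_\alpha+P_\alpha^\dagger$ in the cell at the origin are constant densities. Each $O_{\mathbf q}$ equals $\hat Y$ for a density that depends only on the first component of $g$.

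For Hermitian $Y$ let $p(Y)=\lim_N(\beta N)^{-1}\ln\operatorname{Tr}e^{-\beta(H-\hat Y)}$, followed by $\beta\to\infty$ if $T=0$. Let $\mathcal K$ be the set of translation-invariant states on the algebra of densities whose restriction to constant densities minimizes the free energy density of $H$. Then

$$
\mathcal S(Y):=\lim_{\lambda\downarrow0}\frac{p(\lambda Y)-p(0)}{\lambda}=\max_{\omega\in\mathcal K}\omega(Y). \tag{S1}
$$

This is the usual consequence of the Gibbs variational principle [15,16], which the variable $g$ does not affect. Indeed, limits of space-averaged Gibbs states give the upper bound on $p$. For the lower bound, cut $\mathcal G$ into finitely many small pieces and use $\omega$ conditioned on a piece as a trial state. On average this lowers the entropy of a box by a bounded amount.

The set $\mathcal K$ is a compact face of the invariant states, so it contains the ergodic components of its members. Its members are stationary: $\omega(LA)=0$ for constant $A$. By (S1), we must show that each one-body density at wave vector $\mathbf q$ is constant on $\mathcal K$.

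Kubo and Kishi's argument [11] gives $Z(b)\le Z(0)\exp(\beta\sum_xb_x^2/2U)$ for any Zeeman term $\sum_xb_x(\hat n_{x\uparrow}-\hat n_{x\downarrow})$. One completes the square in the interaction, written as $\frac U2(\hat n_\uparrow-\hat n_\downarrow)^2$, and decouples it with an imaginary field. The fermion weights are then nonnegative and $b$ enters only through a phase. With (S1) and spin rotation, this gives

$$
\omega(\chi\mathbf S_\alpha)=0\qquad(\omega\in\mathcal K). \tag{S2}
$$

### The Lee–Yang inequality

On any finite set of sites, with $U_x\ge0$ and arbitrary complex matrices $K_\sigma$, consider

$$
\mathsf H=\sum_\sigma c_\sigma^\dagger K_\sigma c_\sigma-\sum_xU_x\hat n_{x\uparrow}\hat n_{x\downarrow}-\sum_x(z_xP_x^\dagger+w_xP_x).
$$

Use coherent states with time step $\Delta$. Put $D_\sigma=1-(1-\Delta K_\sigma)\otimes\mathsf S$, where $\mathsf S$ is the antiperiodic time shift. Then $\operatorname{Tr}e^{-\beta\mathsf H}$ is the limit, as $\Delta\to0$, of

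$$
\mathcal V\sum_{|I|=|I'|}z^Iw^{I'}\det D_\uparrow^{II'}\det D_\downarrow^{II'},\qquad
\mathcal V=\prod_{x,k}\Big(1+\Delta U_x\frac{\partial^2}{\partial z_{x,k}\,\partial w_{x,k-1}}\Big). \tag{S3}
$$

Here $I,I'$ are sets of space-time points, and $D^{II'}$ is $D$ with rows $I$ and columns $I'$ deleted. After differentiating, one sets $z_{x,k}=\Delta z_x$ and $w_{x,k}=\Delta w_x$.

Write $Z(K,h)$ for the trace when $K_\uparrow=K$, $K_\downarrow=\bar K$ and $z=w=h\ge0$. In that case (S3) is a positive combination of squared moduli of minors. Three facts follow.

- **(a)** $\ln Z(K,h)$ is subharmonic in any parameter on which $K$ depends holomorphically or antiholomorphically.
- **(b)** Giving phases to the pairing fields cannot increase the modulus of the trace.
- **(c)** At zero pairing field and for general $K_\uparrow,K_\downarrow$, Cauchy–Schwarz gives $|\operatorname{Tr}e^{-\beta\mathsf H}|^2\le Z(K_\uparrow,0)\,Z(K_\downarrow,0)$.

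**Lemma 1.** *Let $\theta$ be a Hermitian matrix with $\|\theta\|\le1$. Suppose it is supported on a set of sites where $0<\epsilon\le h_\pm\le1$, and that $h_\pm=0$ elsewhere. Let $\kappa=2\eta^2/\epsilon\le3$. Put $h_0^2=\frac12(h_+^2+h_-^2)+\kappa$ on that set and $h_0=0$ elsewhere. Then for every complex $K$ and every $\lambda>0$,*

$$
Z(K-\lambda\eta\theta,\lambda h_+)\,Z(K+\lambda\eta\theta,\lambda h_-)\le Z(K,\lambda h_0)^2 . \tag{S4}
$$

*Proof.* We work at fixed $\Delta$. On the sites outside the set we put the same small positive field in all three systems, and remove it at the end. The sum in (S3) is the principal-minor expansion of $\det M$, with

$$
M=\begin{pmatrix}z&D\\-D^\dagger&w\end{pmatrix}.
$$

Define $F(M)=\mathcal V\det M$ for all matrices $M$, with $\mathcal V$ acting on the diagonal entries.

*Step 1: $F$ has no zeros where $\operatorname{Re}M>0$.* This is a matrix form of the Lee–Yang theorem of Ref. [13], and we prove it by the method of Lieb and Sokal [17]. It holds for $\det M$. Suppose it holds for a polynomial $F$ that is affine in each diagonal entry. Add $\zeta$ to the diagonal entries $i$ and $j$. The result is a polynomial in $\zeta$ with constant term $F$ and quadratic coefficient $\partial_i\partial_jF$, and all its zeros have $\operatorname{Re}\zeta<0$. If $F+u\,\partial_i\partial_jF=0$ with $u>0$, the two zeros have product $-u$, which is impossible. So each factor of $\mathcal V$ preserves the property.

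*Step 2: a Hessian bound.* Define $G$ by $d\ln F=\operatorname{tr}(G\,dM)$. Put $\Gamma=\operatorname{Re}G$ and $\mathsf h=\operatorname{Re}M$, and let $B$ be the Hessian of $\ln F$, a symmetric bilinear form. For any vector $a$, the zeros of $F(M+\zeta aa^\dagger)$ have $\operatorname{Re}\zeta<0$, so $\Gamma\ge0$. We claim that for every matrix $\delta$,

$$
|B(\delta,\delta)|\le\tfrac12\operatorname{tr}\big[\Gamma\big(\delta\mathsf h^{-1}\delta^\dagger+\delta^\dagger\mathsf h^{-1}\delta\big)\big]. \tag{S5}
$$

By a congruence we may take $\mathsf h=1$. For $\|C\|\le1$ and $|\zeta|<1$, the matrix $M-1+(1+\zeta C)(1-\zeta C)^{-1}$ has positive real part. Along this disc, $G$ is holomorphic with $\operatorname{Re}G\ge0$. Its Herglotz representation bounds the derivative at $\zeta=0$ and gives

$$
|B(C,ab^\dagger)|\le(a^\dagger\Gamma a)^{1/2}(b^\dagger\Gamma b)^{1/2}.
$$

Take a singular value decomposition $\delta=\sum_i\sigma_ia_ib_i^\dagger$, and put $B_{ij}=B(a_ib_i^\dagger,a_jb_j^\dagger)$. Choosing $C=\sum_je^{i\varphi_j}a_jb_j^\dagger$ with suitable phases gives $\sum_j|B_{ij}|\le\frac12(a_i^\dagger\Gamma a_i+b_i^\dagger\Gamma b_i)$. Since $\sigma_i\sigma_j\le\frac12(\sigma_i^2+\sigma_j^2)$, (S5) follows.

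*Step 3: concavity.* For $s\in[-1,1]$ use the matrix $K-s\lambda\eta\theta$ and the field $\lambda h(s)$, where on the given set

$$
h(s)^2=\tfrac{1+s}2h_+^2+\tfrac{1-s}2h_-^2+\kappa(1-s^2).
$$

Then $\epsilon\le h\le2$ and $h''+h'^2/h=-\kappa/h$. The Hermitian part of $dM/ds$ is $\Delta\lambda h'$. Its anti-Hermitian part has norm at most $\Delta\lambda\eta$. The cross terms between the two parts cancel in (S5), so

$$
\frac{d^2}{ds^2}\ln F\le\Delta\lambda\operatorname{tr}\Big[\Gamma\Big(-\frac\kappa h+\frac{\eta^2}\epsilon\Big)\Big]\le0,
$$

where the trace runs over the given set. Comparing $s=0$ with $s=\pm1$ gives (S4). ∎

### Adding moments of the Green function

Let $\mathcal T$ be the real span of the operators

$$
\sum_\sigma\Big(\tfrac12\big[(L^ka_\sigma)\,b_\sigma+a_\sigma\,(-L)^kb_\sigma\big]+\text{h.c.}\Big),\qquad k\ge0, \tag{S6}
$$

where $(a_\sigma,b_\sigma)$ is $(c^\dagger_{x\sigma},c_{y\sigma})$ or $(c_{x\sigma},c^\dagger_{y\sigma})$. The conjugate term has the same form, with $(a,b)$ replaced by $(b^\dagger,a^\dagger)$. In a stationary state, (S6) has the expectation of $\sum_\sigma(L^ka_\sigma)b_\sigma+\text{h.c.}$

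Let $\Theta$ be a one-body density at wave vector $\mathbf q$ of the form

$$
\hat\Theta=c_\uparrow^\dagger\theta c_\uparrow+c_\downarrow^\dagger\bar\theta c_\downarrow,\qquad\theta=\theta^\dagger,\quad\|\theta\|\le1 .
$$

For pairing fields $h_\alpha\geq0$ that depend only on the layer, write $hX=\sum_\alpha h_\alpha X_\alpha$.

**Lemma 2.** *Let $u\in\mathcal T$. For each small $\lambda>0$ one can add finitely many noninteracting sites per cell and choose a matrix $K_\lambda(\zeta)$, holomorphic in $\zeta$, with the following property. Put*

$$
p_\lambda(\zeta,\zeta';h)=\frac1\lambda\Big[\frac1{\beta N}\ln Z\big(K_\lambda(\zeta)-\lambda\zeta'\theta,\ \lambda h\big)-p(0)\Big],
$$

*with no pairing field on the added sites. Then, locally uniformly in $(\zeta,\zeta')\in\mathbb C^2$ as $\lambda\to0$,*

$$
p_\lambda(\zeta,\zeta';h)\le\mathcal S\big(u\operatorname{Re}\zeta+\Theta\operatorname{Re}\zeta'+hX\big)+o(1). \tag{S7}
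$$

*Equality holds when $\zeta=0$ and $\zeta'$ is real.*

Additive constants in the Hamiltonian that are independent of $\zeta,\zeta',h$ are understood. For each $\lambda$ we take $N$, and at $T=0$ also $\beta$, so large that boundary and finite-size corrections to $p$ are $o(\lambda)$.

*Proof.* Put $\Omega=\ln^2\lambda$. Consider a term $\frac\gamma2[(L^ka)b+a(-L)^kb]$ of $u$ with spin $\uparrow$ and real $\gamma$. In each cell, introduce for it new fermion modes $\phi_1,\dots,\phi_{k+1}$ with energies $\Omega_j=j\Omega$, and add

$$
H_{\rm aux}=\sum_j\Omega_j\phi_j^\dagger\phi_j,\qquad\sqrt\lambda\,W=\sqrt\lambda\sum_j\big(a\phi_j+\zeta\gamma_j\phi_j^\dagger b\big).
$$

The real numbers $\gamma_j=O(\Omega^{k+1})$ solve the Vandermonde system

$$
\sum_j\gamma_j\Omega_j^{-i-1}=\gamma\,\delta_{ik},\qquad0\le i\le k .
$$

For spin $\downarrow$ use $\bar\zeta$ in place of $\zeta$. If $a$ is a creation operator, $\phi_j$ annihilates a fermion on a new site of energy $\Omega_j$. If $a$ is an annihilation operator, $\phi_j$ creates one on a new site of energy $-\Omega_j$. In both cases the added terms are hoppings, and they define $K_\lambda(\zeta)$. From now on all these operators are summed over terms, spins and cells.

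We eliminate $W$ by a nonunitary Schrieffer–Wolff transformation [18]. Let

$$
\mathcal A=\sum_j\big(\tilde a_j\phi_j+\zeta\gamma_j\phi_j^\dagger\tilde b_j\big),\qquad
\tilde a_j=-\sum_{i=0}^k\frac{L^ia}{\Omega_j^{i+1}},\qquad
\tilde b_j=\sum_{i=0}^k\frac{(-L)^ib}{\Omega_j^{i+1}} .
$$

The sums telescope to give $[H+H_{\rm aux},\mathcal A]=W-W'$, where

$$
W'=\sum_j\Omega_j^{-k-1}\big[(L^{k+1}a)\phi_j+\zeta\gamma_j\phi_j^\dagger(-L)^{k+1}b\big].
$$

The local terms of $W'$ have norm $O(1)$. Conjugation by $e^{\sqrt\lambda\mathcal A}$ preserves the trace. It replaces $\sqrt\lambda W$ by

$$
\sqrt\lambda\,W'+\tfrac\lambda2[\mathcal A,W+W']+\mathcal R .
$$

The local terms of $\mathcal A$ are polynomially bounded in $\Omega$. The commutator series therefore converges for small $\lambda$, with $\|\mathcal R\|\le N\lambda^{3/2}\Omega^{O(1)}=o(\lambda)N$. This bound includes the effect of the conjugation on the terms containing $\zeta'$ and $h$.

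Project each local term on the vacuum of its auxiliary modes. The projection of $\frac\lambda2[\mathcal A,W]$ is

$$
\tfrac\lambda2\zeta\sum_j\gamma_j(\tilde a_jb-a\tilde b_j)=-\lambda\zeta\,\tfrac\gamma2\big[(L^ka)b+a(-L)^kb\big].
$$

Summed over terms and spins, it has Hermitian part $-\lambda\hat u\operatorname{Re}\zeta$. The projection of $\frac\lambda2[\mathcal A,W']$ is $O(\lambda/\Omega)$ per cell.

Each remaining Hermitian local term $E$ has zero vacuum block. For any $\varkappa>0$ it therefore obeys

$$
E\ge-(\|E\|+\varkappa)\,n_E-\|E\|^2/\varkappa ,
$$

where $n_E$ counts the auxiliary excitations on its support. Take $\varkappa$ to be a small fixed multiple of $\Omega$. Then $\|E\|^2/\varkappa=o(\lambda)$ for all these terms. The Hermitian part of the transformed Hamiltonian is thus at least

$$
H-\lambda\big(\hat u\operatorname{Re}\zeta+\hat\Theta\operatorname{Re}\zeta'+h\hat X\big)+\tfrac\Omega2\sum\phi^\dagger\phi-o(\lambda)N .
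$$

The Trotter formula and Hölder's inequality give $|\operatorname{Tr}e^{-\beta\mathsf H}|\le\operatorname{Tr}e^{-\beta\operatorname{Re}\mathsf H}$. The auxiliary modes contribute $O(e^{-\beta\Omega/2})=o(\lambda)$ per cell. Now (S1) gives (S7).

At $\zeta=0$, $W$ only lowers the number of auxiliary excitations and drops out of the trace. For real $\zeta'$ the remaining Hamiltonian is Hermitian, and (S1) gives equality. ∎

### The pair amplitude as a moment

Choose a lattice vector $\mathbf e\neq0$ in the cone of (2), and define elongated block averages

$$
[Y]_\ell=\ell^{-2-d}\sum_{i=1}^{\ell^2}\ \sum_{\mathbf b\in\{1,\dots,\ell\}^d}Y_{i\mathbf e+\mathbf b}.
$$

Put

$$
R_\ell=\sum_\alpha\Big([P_\alpha]_\ell^\dagger[P_\alpha]_\ell+[\chi\rho_\alpha]_\ell^2+[\chi\mathbf S_\alpha]_\ell^2\Big).
$$

**Lemma 3.** *There is $u_\ell\in\mathcal T$ such that $\omega(u_\ell)=-\omega(R_\ell)+O(1/\ell)$, uniformly for $\omega\in\mathcal K$.*

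*Proof.* Let $\bar n=\hat n-\frac12$ and $j_{x\sigma}=c_{x\sigma}\bar n_{x,-\sigma}$. Let $x$ and $y$ be $n\ge1$ hops apart, and expand $L^nj^\dagger_{y\uparrow}$ in nested commutators with bond and site terms of $H$.

Terms that do not reach $x$ are odd and anticommute with $j_{x\uparrow}$. A term reaches $x$ only if all $n$ commutators are hoppings and all act on the same one of the three fermion operators. These terms sum to

$$
(\mathsf t^n)_{xy}\big[c^\dagger_{x\uparrow}\bar n_{y\downarrow}-S_y^+c^\dagger_{x\downarrow}+(-1)^nP_y^\dagger c_{x\downarrow}\big].
$$

The anticommutators of $j_{x\uparrow}$ with $c^\dagger_{x\uparrow}$, $c^\dagger_{x\downarrow}$ and $c_{x\downarrow}$ are $\bar n_{x\downarrow}$, $-S_x^-$ and $P_x$, respectively. Hence

$$
\{L^nj^\dagger_{y\uparrow},j_{x\uparrow}\}=(\mathsf t^n)_{xy}\big[\bar n_{y\downarrow}\bar n_{x\downarrow}+S_y^+S_x^-+(-1)^nP_y^\dagger P_x\big].
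$$

Adding the other spin and the Hermitian conjugate gives

$$
\sum_\sigma\{L^nj^\dagger_{y\sigma},j_{x\sigma}\}+\text{h.c.}=4(\mathsf t^n)_{xy}\,J_{xy}. \tag{S8}
$$

The equation of motion is $Uj_{x\sigma}=Lc_{x\sigma}+\sum_{x'}\mathsf t_{xx'}c_{x'\sigma}$. So the left side of (S8) is a real combination of terms $\sum_\sigma\{L^ic_\sigma^\dagger,L^{i'}c_\sigma\}+\text{h.c.}$ By stationarity, it agrees on $\mathcal K$ with an element of $\mathcal T$. The same is true of $J_{xy}$ whenever $(\mathsf t^n)_{xy}\ne0$.

Now expand $R_\ell$ in pairs of sites. Apart from pairs of total weight $O(1/\ell)$, the separation lies in the cone or its negative. By (2), the symmetrized contribution of such a pair is

$$
\tfrac12(P_x^\dagger P_y+P_y^\dagger P_x)+e^{i\mathbf Q\cdot\mathbf r}(\rho_x\rho_y+\mathbf S_x\cdot\mathbf S_y)=(-1)^nJ_{xy}.
$$

Summing these contributions proves the lemma. ∎

### Proof of the theorem

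Let $m_+$ and $m_-$ be the maximum and minimum of $\omega(\Theta)$ on $\mathcal K$. Let $\mathcal K_\pm$ be the faces on which they are attained. By compactness,

$$
\mathcal S_\pm(Y):=\max_{\omega\in\mathcal K_\pm}\omega(Y)=\lim_{v\to\infty}\big[\mathcal S(Y\pm v\Theta)\mp vm_\pm\big]. \tag{S9}
$$

We first show that $m_+=m_-$.

*Step 1: two trial phases.* Choose a state in $\mathcal K_\pm$ that maximizes $\sum_\alpha|\omega(P_\alpha)|^2$, and put $\psi_{\alpha\pm}=|\omega(P_\alpha)|\le\frac12$. Fix $\epsilon\in(0,\frac12]$ and set $h_{\alpha\pm}=\psi_{\alpha\pm}+\epsilon$. By (b) and (S9),

$$
\mathcal S_\pm(h_\pm X)\ge2\sum_\alpha h_{\alpha\pm}\psi_{\alpha\pm}. \tag{S10}
$$

Let $\mathcal F_\pm$ be the face of $\mathcal K_\pm$ that maximizes $\omega(h_\pm X)$. Its states have no charge order at $\mathbf Q$. To see this, apply Lemma 1 to the staggered potential $V=\chi\hat n_\alpha$, with equal pairing fields and with $\mp\lambda v\theta$ included in $K$. Then (S1) and (S9) give, as $\eta\to0$,

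$$
\mathcal S_\pm(h_\pm X+\eta V)+\mathcal S_\pm(h_\pm X-\eta V)\le2\mathcal S_\pm(h_\pm X)+O(\eta^2).
$$

Multiplication of $g$ by $(1,-1)$ preserves $\Theta$ and $X$ and reverses $V$. The two terms on the left are therefore equal. Each is at least $\mathcal S_\pm(h_\pm X)+\eta|\omega(V)|$ for $\omega\in\mathcal F_\pm$. Thus $\omega(V)=0$, and $\omega(\chi\rho_\alpha)=0$ on $\mathcal F_\pm$. This is where we use that $\mathbf Q$ is not a multiple of $\mathbf q$.

Apply the mean ergodic theorem to the ergodic components of $\omega\in\mathcal F_\pm$. Together with (S2), it gives $\lim_\ell\omega(R_\ell)\le\sum_\alpha\psi_{\alpha\pm}^2$.

This bound is uniform in $\omega$. For fixed $\ell'$, $[Y]_\ell$ differs in norm by $o(1)$ from an average of translates of $[Y]_{\ell'}$. Hence $\omega(R_\ell)\le\omega(R_{\ell'})+o(1)$ for all invariant $\omega$. Taking a limit point of maximizing states, and then $\ell'\to\infty$, we obtain

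$$
\limsup_{\ell\to\infty}\ \max_{\omega\in\mathcal F_\pm}\omega(R_\ell)\le\sum_\alpha\psi_{\alpha\pm}^2 . \tag{S11}
$$

*Step 2: a lower bound.* The systems of Lemma 2 are not Hermitian, so trial states cannot be used in them directly. We use subharmonicity instead. Fix $\ell$, take $u=u_\ell$, and define

$$
\Phi_\lambda(\zeta,\zeta')=p_\lambda(\zeta,\zeta';h_+)+p_\lambda(\zeta,-\overline{\zeta'};h_-),
$$

$$
f(\xi,v)=\sup_{A>0}\ \limsup_{\lambda\to0}\ \max_{|\tau|,|\tau'|\le A}\Phi_\lambda(\xi+i\tau,\ v+i\tau').
$$

Lemma 2 gives

$$
f(\xi,v)\le\mathcal S(\xi u+v\Theta+h_+X)+\mathcal S(\xi u-v\Theta+h_-X), \tag{S12}
$$

with equality at $\xi=0$.

The function $f$ is convex in each variable separately, by a three-lines argument. Let $l$ be affine and exceed $f(\cdot,v)$ at $\xi_1$ and $\xi_2$. By (a), $\Phi_\lambda-l(\operatorname{Re}\zeta)+\delta\operatorname{Re}(\zeta^2)$ is subharmonic in $\zeta$ for $\delta>0$. On the vertical sides of a tall rectangle over $[\xi_1,\xi_2]$ it is at most $\delta\max_i\xi_i^2+o(1)$. On the top and bottom it is negative for small $\lambda$, because the bound (S7) does not depend on $\operatorname{Im}\zeta$. The maximum principle and $\delta\to0$ give $f\le l$ on $[\xi_1,\xi_2]$. The argument for $v$ is the same.

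By (S12), the convex function $v\mapsto f(\xi,v)-v(m_+-m_-)$ is bounded above for $v\ge0$. It is therefore nonincreasing. Its limit $f_\infty(\xi)$ is convex in $\xi$, and by (S9),

$$
f_\infty(\xi)\le\sum_\pm\mathcal S_\pm(\xi u+h_\pm X),
$$

with equality at $\xi=0$. Convexity gives $f_\infty(1)\ge f_\infty(0)+[f_\infty(0)-f_\infty(-\delta)]/\delta$. Letting $\delta\downarrow0$, we find for every $\eta>0$

$$
f(1,\eta)\ge\eta(m_+-m_-)+\sum_\pm\Big[\mathcal S_\pm(h_\pm X)+\min_{\omega\in\mathcal F_\pm}\omega(u_\ell)\Big].
$$

Insert (S10), (S11) and Lemma 3, and use $2h\psi-\psi^2=h^2-\epsilon^2$. As $\ell\to\infty$,

$$
f(1,\eta)\ge\eta(m_+-m_-)+\sum_\alpha\big(h_{\alpha+}^2+h_{\alpha-}^2\big)-2N_l\epsilon^2-o(1). \tag{S13}
$$

*Step 3: an upper bound.* At $\zeta'=\eta+i\tau'$, the two systems in $\Phi_\lambda$ have the matrices $K\mp\lambda\eta\theta$ with the same $K=K_\lambda(\zeta)-i\lambda\tau'\theta$. Lemmas 1 and 2 therefore give $f(1,\eta)\le2\mathcal S(u_\ell+h_0X)$.

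Every $\omega\in\mathcal K$ satisfies $\omega(R_\ell)\ge\sum_\alpha|\omega(P_\alpha)|^2$. Also $2h_0|\psi|-|\psi|^2\le h_0^2$ for every $\psi$. Hence

$$
f(1,\eta)\le2\sum_\alpha h_{0\alpha}^2+O(1/\ell)=\sum_\alpha\big(h_{\alpha+}^2+h_{\alpha-}^2\big)+\frac{4N_l\eta^2}\epsilon+O(1/\ell). \tag{S14}
$$

Compare (S13) with (S14), let $\ell\to\infty$, and choose $\epsilon=\eta^{2/3}$. For all small $\eta$,

$$
\eta\,(m_+-m_-)\le6N_l\,\eta^{4/3}.
$$

Thus $m_+=m_-$, that is, $\mathcal S(\Theta)+\mathcal S(-\Theta)=0$.

*Step 4: general one-body operators.* Let $\Theta_\uparrow$ be the spin-$\uparrow$ part of $\Theta$. Fact (c) gives $2\mathcal S(\pm\Theta_\uparrow)\le\mathcal S(\pm\Theta)$. So $\mathcal S(\Theta_\uparrow)+\mathcal S(-\Theta_\uparrow)\le0$, and $\omega(\Theta_\uparrow)$ is constant on $\mathcal K$.

Spin rotations preserve $\mathcal K$. The rotated operators $\Theta_\uparrow$, for all Hermitian $\theta$ at wave vector $\mathbf q$, span the Hermitian one-body densities at $\mathbf q$. Each of these is therefore constant on $\mathcal K$, and (S1) proves the theorem. ∎

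### Proof of the corollary

The bilayer has the parity vectors $(\pi,0)$ and $(0,\pi)$, so the theorem applies to every $\mathbf q$.

In a periodic equilibrium state, the expectation per cell of $O_{\mathbf q}$ is a subgradient of the pressure, by the variational principle. The theorem therefore fixes every Fourier component of the one-body density matrix, and this matrix is unique. Symmetries of $H$ permute the equilibrium states, so they leave it invariant. Limits of translation-invariant equilibrium states at converging couplings are equilibrium states, so uniqueness also gives continuity. This proves (i).

All translation-invariant ground states have the same energy density and, by (i), the same one-body terms. They therefore have the same double occupancy. The ground-state energy density is concave in the couplings and has a unique tangent at each point with $tt'\ne0$ and $U>0$. It is thus continuously differentiable there, which proves (ii). ∎
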